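\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short construction of a complete bounded\\ minimal cylinder in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Can a complete minimal surface stay in a bounded region of $\R^3$? The question goes back to Calabi. Jorge and Xavier \cite{jx} found nonflat complete examples between two parallel planes, and Brito \cite{brito} obtained others from lacunary power series. Nadirashvili \cite{nadi} answered the question with a complete minimal disc in a ball. The first bounded annulus is due to Mart\'{\i}n and Morales \cite{mm}, and higher genus followed in \cite{lmm}. The last three constructions apply Runge's theorem many times along a labyrinth, and cut off part of the domain at each stage.

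Other methods have appeared since then. Mart\'{\i}n, Umehara and Yamada \cite{muy} create topology starting from a complete bounded null disc, and Alarc\'on and L\'opez \cite{al} use Runge--Mergelyan approximation of null curves. Alarc\'on and Forstneri\v{c} \cite{af} showed that every bordered Riemann surface carries a complete bounded conformal minimal immersion. Their method, developed further in \cite{adfl, afl, af26}, combines approximate solutions of Riemann--Hilbert problems with the gluing of holomorphic sprays and the exposing of boundary points.

In this paper we give an elementary proof of the theorem of Mart\'{\i}n and Morales, in the stronger form, known from \cite{af}, in which the annulus is prescribed.

\begin{theorem} \label{th}
Let $R>1$ and $A=\{z\in\C : 1/R<|z|<R\}$. There is a conformal minimal immersion $X:A\to\R^3$ such that:
\begin{enumerate}
\item $X(A)$ is bounded;
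\item the metric induced on $A$ by $X$ is complete.
\end{enumerate}
\end{theorem}

Section \ref{sec:theorem} deduces the theorem from a lemma, which is established in Section \ref{sec:lemma}. The spinor data of $X$ are obtained by adding, one at a time, terms of the form $\sqrt{2N\varepsilon}\,(Rz)^{-N}h(z)$ or $\sqrt{2N\varepsilon}\,(z/R)^{N}h(z)$, where $h$ is a Laurent polynomial and $N$ is large. Besides the Weierstrass representation, we need only the maximum principle and the approximation of continuous functions on a circle by trigonometric polynomials.

Three ideas are borrowed. The form of the added term, the estimate of its integral and the use of general position to avoid branch points come from \cite[Lemma 3.1]{af}; a variable direction $h$ appears in \cite[Lemma 3.1]{adfl}. Deforming orthogonally to the position vector, so as to play $\sum 1/n$ against $\sum 1/n^2$, is Nadirashvili's idea. Proving completeness by means of thin rings on which one term of a lacunary series dominates is Brito's method; compare also Jones \cite{jones}.

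The simplification lies in combining them. The added term by itself makes the metric large on an entire ring, so we never have to estimate distances to the boundary or to rule out shortcuts. This removes the labyrinths, the cutting and the exposing of points. Moreover, the added term contains only high powers of $z$ or of $1/z$, so it creates no period, and neither symmetries nor sprays are required.

\section{Background and notation}

Throughout, $R$ and $A$ are as in Theorem \ref{th}. We write $\C^*=\C\setminus\{0\}$, $S_r=\{|z|=r\}$ and, for $1\leq r<R$, $K_r=\{1/r\leq|z|\leq r\}$. A {\bf ring} is a set $\{a\leq|z|\leq b\}$ with $0<a<b$. A curve {\bf crosses} a ring if it has a subarc in the ring joining the two boundary circles. The Hermitian norm is denoted by $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the complex bilinear extension to $\C^3$ of the scalar product of $\R^3$.

The quadratic map $q:\C^2\to\C^3$,
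$$q(a,b)=\big(a^2-b^2,\; i(a^2+b^2),\; 2ab\big),$$
satisfies $\langle q(v),q(v)\rangle=0$ and $\|q(v)\|^2=2\|v\|^4$. We use the Weierstrass representation \cite{osserman} in its spinor form (see \cite{ks}). Let $\sigma$ be a holomorphic map without zeros from $A$ or $\C^*$ into $\C^2$, and assume that $\int_{S_1}q(\sigma)\,dz/z=0$. Then
\begin{equation} \label{imm}
X_\sigma(z)=\re\int_1^z q(\sigma(w))\,\frac{dw}{w}
\end{equation}
is a well-defined conformal minimal immersion. In particular it is harmonic. Its line element is
\begin{equation} \label{metric}
ds_\sigma=\|\sigma(z)\|^2\,\frac{|dz|}{|z|}.
\end{equation}

We call $\sigma:\C^*\to\C^2$ {\bf admissible} if it is a Laurent polynomial without zeros in $\C^*$ and the constant term of $q(\sigma)$ vanishes. The last requirement is exactly the period condition above. For instance, $\sigma(z)=(z,0)$ is admissible. For an admissible $\sigma$ we put
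$$M(\sigma)=\max_{\overline{A}}\|X_\sigma\|.$$

\section{The proof of the theorem} \label{sec:theorem}

The inductive step is the following.

\begin{lemma} \label{lemma}
Let $\sigma$ be admissible, let $S$ be one of the circles $S_R$, $S_{1/R}$, and let $1\leq r<R$ and $\varepsilon,\delta>0$. Then there are an admissible $\widetilde\sigma$ and a ring $\Omega$, contained in the component of $A\setminus K_r$ adjacent to $S$, such that:
\begin{enumerate}
\item $\|\widetilde\sigma-\sigma\|<\delta$ in $K_r$;
\item $M(\widetilde\sigma)^2\leq M(\sigma)^2+11\varepsilon^2$;
\item every curve crossing $\Omega$ has $ds_{\widetilde\sigma}$-length at least $e^{-4}\varepsilon$.
\end{enumerate}
\end{lemma}

Assume the lemma for now, and start with $\sigma_0(z)=(z,0)$ and $r_0=1$. Given admissible maps $\sigma_0,\ldots,\sigma_{n-1}$ and $r_{n-1}<R$, set
$$\mu_{n-1}=\min\{\|\sigma_j(z)\| : z\in\overline{A},\ 0\leq j\leq n-1\}>0.$$
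Apply Lemma \ref{lemma} to
$$\sigma=\sigma_{n-1},\qquad r=r_{n-1},\qquad \varepsilon=1/n,\qquad \delta=2^{-n-1}\mu_{n-1},$$
with $S=S_R$ for $n$ odd and $S=S_{1/R}$ for $n$ even. Call the result $\sigma_n$, $\Omega_n$. Then pick $r_n\in(r_{n-1},R)$ with $r_n>R-1/n$ and $\Omega_n\subset K_{r_n}$. The sets $K_{r_n}$ exhaust $A$, and for all $n\geq 1$ we have:
\begin{description}
\item[${\bf (A_n)}$] $\|\sigma_n-\sigma_{n-1}\|<2^{-n-1}\mu_{n-1}$ in $K_{r_{n-1}}$;
\item[${\bf (B_n)}$] $M(\sigma_n)^2\leq M(\sigma_{n-1})^2+11/n^2$;
\item[${\bf (C_n)}$] $\Omega_n\subset K_{r_n}\setminus K_{r_{n-1}}$, and $\Omega_n$ lies outside $S_1$ for $n$ odd and inside $S_1$ for $n$ even;
\item[${\bf (D_n)}$] every curve crossing $\Omega_n$ has $ds_{\sigma_n}$-length at least $e^{-4}/n$.
\end{description}

Fix $m\geq0$. For $n>m$, Property ${\bf (A_n)}$ gives $\|\sigma_n-\sigma_{n-1}\|<2^{-n-1}\mu_m$ in $K_{r_m}$. Hence $\{\sigma_n\}$ converges uniformly on compact sets to a holomorphic map $\sigma:A\to\C^2$, and $\|\sigma-\sigma_m\|\leq\mu_m/2$ in $K_{r_m}$. It follows that
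\begin{equation} \label{half}
\|\sigma\|\geq\tfrac12\|\sigma_m\|>0\qquad\hbox{in } K_{r_m},\quad m\geq0.
\end{equation}
We check that $X=X_\sigma$ is the required map.

\begin{itemize}
\item {\it $X$ is a conformal minimal immersion.} By (\ref{half}), $\sigma$ has no zeros. The period condition passes to the limit, because $\sigma_n\to\sigma$ uniformly on $S_1$.

\item {\it $X(A)$ is bounded.} By (\ref{imm}), $X_{\sigma_n}\to X$ pointwise in $A$. So the inequalities ${\bf (B_n)}$ give
$$\|X\|^2\leq M(\sigma_0)^2+11\sum_{n\geq1}\frac1{n^2}<\infty.$$

\item {\it $X$ is complete.} Let $\gamma:[0,1)\to A$ be a divergent curve. Then $|\gamma(t)|$ tends either to $R$ or to $1/R$. By ${\bf (C_n)}$, the curve crosses $\Omega_n$ for all large odd $n$ in the first case, and for all large even $n$ in the second. In $\Omega_n$ we have $ds_\sigma\geq\frac14ds_{\sigma_n}$, by (\ref{metric}) and (\ref{half}). Thus, by ${\bf (D_n)}$, crossing $\Omega_n$ takes length at least $e^{-4}/(4n)$. The rings are pairwise disjoint, and $\sum1/n$ diverges over the odd integers and over the even ones. Therefore $\gamma$ has infinite length.
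\end{itemize}
Theorem \ref{th} follows.

\section{Proof of the lemma} \label{sec:lemma}

We first find the direction of the deformation: a null vector which is almost orthogonal to the position vector along a boundary circle.

\begin{proposition} \label{prop}
Let $X:S_R\to\R^3$ be smooth and $\varepsilon>0$. There is a Laurent polynomial $h:\C^*\to\C^2$ such that
\begin{equation} \label{h}
1<\|h\|^2<2\qquad\hbox{and}\qquad|\langle X,q(h)\rangle|<\varepsilon\qquad\hbox{on } S_R.
\end{equation}
\end{proposition}

\begin{proof}
A smooth plane curve has zero area. So there is $c\in\C$, $|c|<\varepsilon/3$, such that $w=X_1+iX_2+c$ does not vanish on $S_R$. Put $Y=(\re w,\im w,X_3)$. For any $a,b\in\C$,
$$\langle Y,q(a,b)\rangle=wa^2+2Y_3ab-\overline{w}b^2.$$
For $(a,b)=(\overline{w},\,Y_3+\|Y\|)$ this equals $\overline{w}\big(|w|^2+Y_3^2-(b-Y_3)^2\big)=0$. This pair is continuous and nowhere zero on $S_R$; let $h_0$ be its positive multiple with $\|h_0\|^2=3/2$. Then
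$$|\langle X,q(h_0)\rangle|=|\langle X-Y,q(h_0)\rangle|\leq\tfrac32\sqrt2\,|c|<\varepsilon.$$
Thus $h_0$ satisfies (\ref{h}), and so does every sufficiently close uniform approximation of $h_0$. Laurent polynomials restrict on $S_R$ to the trigonometric polynomials, so they provide such an approximation.
\end{proof}

We turn to Lemma \ref{lemma}. The inversion $z\mapsto1/z$ preserves $A$, $K_r$ and $|dz|/|z|$, and it exchanges the two boundary circles. If $\sigma$ is admissible, so is $\sigma^*(z)=\sigma(1/z)$, and $X_{\sigma^*}(z)=-X_\sigma(1/z)$. We may therefore suppose that $S=S_R$.

Take $h$ from Proposition \ref{prop}, applied to $X_\sigma|_{S_R}$ and $\varepsilon$. For each positive integer $N$ define
$$\sigma_N=\sigma+u_Nh,\qquad\hbox{where}\quad u_N(z)=\sqrt{2N\varepsilon}\,(z/R)^N,$$
$$\Omega_N=\{Re^{-2/N}\leq|z|\leq Re^{-1/N}\}.$$
(These symbols are unrelated to the sequences of Section \ref{sec:theorem}.)

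We can arrange that no $\sigma_N$ vanishes in $\C^*$. Indeed, for $v\in\C^2$, the map $\sigma+u_N(h+v)$ has a zero only if $v$ belongs to the image of the holomorphic map $-h-\sigma/u_N:\C^*\to\C^2$. The union of these images over all $N$ has measure zero in $\C^2$. Choose $v$ outside it, so small that $h+v$ still satisfies (\ref{h}), and rename $h+v$ as $h$.

From now on $h$ is fixed, and the constants in the symbols $O(\cdot)$ are independent of $N$ and of $z\in\overline{A}$. We show that $\widetilde\sigma=\sigma_N$ and $\Omega=\Omega_N$ work for every large $N$. Clearly $\Omega_N\subset\{r<|z|<R\}$ for such $N$.

\medskip\noindent{\bf Admissibility.} Since $q$ is quadratic,
\begin{equation} \label{expand}
q(\sigma_N)=q(\sigma)+u_N\,p+u_N^2\,q(h),
\end{equation}
where $p=q(\sigma+h)-q(\sigma)-q(h)$ is a Laurent polynomial independent of $N$. For large $N$, the last two terms of (\ref{expand}) contain only positive powers of $z$. So $q(\sigma_N)$ has no constant term, and $\sigma_N$ is admissible.

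\medskip\noindent{\bf Assertion 1.} In $K_r$ we have $|u_N|\leq\sqrt{2N\varepsilon}\,(r/R)^N$, which tends to zero, while $h$ is bounded.

\medskip\noindent{\bf Assertion 2.} Let $P=\sum_kc_kz^k$ be a fixed Laurent polynomial. For large $m$ and $z\in\overline{A}$,
$$\int_1^z\Big(\frac wR\Big)^mP(w)\,\frac{dw}{w}=\sum_k\frac{c_k}{m+k}\Big[\Big(\frac zR\Big)^mz^k-R^{-m}\Big]=\frac1m\Big(\frac zR\Big)^mP(z)+O(m^{-2}).$$
Apply this to the last two terms of (\ref{expand}), with $(P,m)=(p,N)$ and $(P,m)=(q(h),2N)$. The first of them contributes $O(N^{-1/2})$, and we get
\begin{equation} \label{position}
X_{\sigma_N}=X_\sigma+\varepsilon V_N+O(N^{-1/2})\quad\hbox{in }\overline{A},\qquad V_N=\re\big[(z/R)^{2N}q(h)\big].
\end{equation}
On $S_R$, the inequalities (\ref{h}) give $|\langle X_\sigma,V_N\rangle|<\varepsilon$ and $\|V_N\|^2\leq2\|h\|^4<8$. Hence
$$\|X_\sigma+\varepsilon V_N\|^2=\|X_\sigma\|^2+2\varepsilon\langle X_\sigma,V_N\rangle+\varepsilon^2\|V_N\|^2\leq M(\sigma)^2+10\varepsilon^2\qquad\hbox{on } S_R.$$
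On $S_{1/R}$, $V_N$ tends uniformly to zero. So (\ref{position}) yields $\|X_{\sigma_N}\|^2\leq M(\sigma)^2+11\varepsilon^2$ on both circles when $N$ is large. As $\|X_{\sigma_N}\|^2$ is subharmonic, the same bound holds in $\overline{A}$.

\medskip\noindent{\bf Assertion 3.} By (\ref{h}), $\|h\|>1$ in a neighbourhood of $S_R$, and this neighbourhood contains $\Omega_N$ for large $N$. Also $|z/R|^N\geq e^{-2}$ in $\Omega_N$. Thus, for large $N$,
$$\|\sigma_N\|\geq e^{-2}\sqrt{2N\varepsilon}-\max_{\overline{A}}\|\sigma\|\geq e^{-2}\sqrt{N\varepsilon}\qquad\hbox{in }\Omega_N.$$
Along an arc in $\Omega_N$ joining its boundary circles, $\log|z|$ changes by $1/N$, so $\int|dz|/|z|\geq1/N$. By (\ref{metric}), the $ds_{\sigma_N}$-length of the arc is at least
$$e^{-4}N\varepsilon\cdot\frac1N=e^{-4}\varepsilon.$$
Lemma \ref{lemma} is proved. \hfill$\square$

\end{document}
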